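\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Kawamata--Viehweg vanishing via the Greenberg transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the two vanishing theorems of Matsuki and
Olsson: Kodaira vanishing for tame Deligne--Mumford stacks, and
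Kawamata--Viehweg vanishing for logarithmic forms. The patching
argument of Deligne and Illusie is replaced by two explicit maps into
a complex of forms on the Greenberg transform.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over a field
$k$, and let $E$ be an ample $\Q$--divisor whose fractional part has
as its support a normal crossings divisor $D$. Matsuki and Olsson
(\cite{M-O}, 5.1) prove that $H^j(X,\Omega^i_X(\log D)(-\ru E))$
vanishes for $i+j<d$ in characteristic $0$, and for $i+j<\min(d,p)$ if
$k$ is perfect of characteristic $p$ and $(X,D)$ lifts to $W_2(k)$.
They build a stack on which $E$ is integral (\cite{M-O}, 4.1) and apply
a vanishing theorem for stacks (\cite{M-O}, 2.1), for whose central
step they refer to Deligne and Illusie (\cite{D-I}). This note proves
both vanishing theorems, that step included, by a single argument (see
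(\ref{van}) and (\ref{KV})).

The shortest earlier route known to us is Hara's (\cite{Hara}, \S3; see
also \cite{AMPW}, \S4). It combines the logarithmic Cartier
isomorphism, a lemma comparing the de Rham complex with its twists
along $D$, and the logarithmic Deligne--Illusie decomposition. Most of
the work lies in the last of these. One chooses local liftings of
Frobenius, joins them by homotopies, treats $1$--forms in a \v Cech
complex, and reaches $i$--forms through an antisymmetrized product in
the derived category. We quote none of the three results, and all four
of these steps disappear. On the Greenberg transform of the lifting,
the formula
\[
\dd f\longmapsto f^{p-1}\dd f+\dd(\delta f)
\]
turns $1$--forms into closed $1$--forms globally and without choices,
and $i$--forms are handled by the ordinary wedge product. What is left
is Euler's formula and a count of monomials, namely the count behind
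Cartier's theorem with shifted exponents. Stacks and self--intersecting
components of $D$ need no extra argument at this stage.

The ingredients have the following sources. The descending induction
is Raynaud's (\cite{D-I}, 2.8), and its use for round--ups is Hara's.
The Greenberg transform (\cite{Gr}) is the reduction of Buium's first
arithmetic jet space (\cite{Bu}). The forms displayed above come from a
map of Serre (\cite{Se}), and occur in (\cite{B-B}, \S5) as universal
lifts of the inverse Cartier operator. The work closest to our key
step is that of Ogus and Vologodsky (\cite{O-V}, 1.1 and 2.5), extended
to log schemes by Schepler (\cite{Sch}). They use the same affine
bundle, viewed as the torsor of Frobenius liftings and filtered by
degree, and obtain a decomposition with coefficients from its
crystalline connection and $p$--curvature. Our simplification is to use
only the exterior derivative on the total space, which makes those two
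structures unnecessary. We claim novelty for this argument and not for
the statements; for earlier versions on stacks see also (\cite{Sat},
\S1) and (\cite{O-S}, 3.10).

In section 2 we state the general vanishing theorem and reduce it to a
proposition on the de Rham complex, which is proved in section 3.
Section 4 is included so that all three theorems of \cite{M-O} are
covered. It obtains their stack by gluing the root construction of
(\cite{Cad}) and (\cite{A-G-V}, Appendix B) along the branches of $D$,
in the spirit of (\cite{B-V}). Section 5 deduces Kawamata--Viehweg
vanishing directly from section 2, without section 4.

\medskip
\noindent\emph{Conventions.} Sheaves and cohomology are taken on the
\'etale site. Let $D$ be an effective Cartier divisor on a smooth scheme
or Deligne--Mumford stack $\scr X$ over a ring $A$. A \emph{chart} is an
affine scheme $V$, \'etale over $\scr X$, with \'etale coordinates
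$x_1,\dots,x_d$ over $A$ such that $D|_V=\dv(x_1\cdots x_r)$ and
$x_{r+1},\dots,x_d$ are units. (The last condition is harmless, since
locally $x$ or $x+1$ is a unit.) We say that $D$ has \emph{normal
crossings} if charts cover $\scr X$. A \emph{lifting} of $(\scr X,D)$ is
a pair of the same kind over the larger ring which reduces to
$(\scr X,D)$.

\section{Logarithmic Kodaira vanishing for stacks}

\begin{thm}\label{van}
Let $\scr X$ be a smooth proper tame Deligne--Mumford stack of pure
dimension $d$ over a field $k$, with projective coarse moduli space
$X$. Let $D\subset\scr X$ be a normal crossings divisor, $\Delta$ a
$\Q$--divisor supported on $D$, and $L$ an invertible sheaf. Assume that
for some $b>0$ the divisor $b\Delta$ is integral and $L^b(b\Delta)$ is
the pullback of an ample invertible sheaf on $X$. Then
\begin{equation}
H^j\bigl(\scr X,\Omega^i_{\scr X}(\log D)\otimes
L^{-1}(-\ru\Delta)\bigr)=0
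\end{equation}
in each of the following cases.

\noindent{\rm (i).} The characteristic of $k$ is $0$, and $i+j<d$.

\noindent{\rm (ii).} The field $k$ is perfect of characteristic $p$, the
pair $(\scr X,D)$ lifts to $W_2(k)$, and $i+j<\min(d,p)$.
\end{thm}

The case $D=0$ is (\cite{M-O}, 2.1), without the hypothesis made there
that $\scr X\to X$ is flat. A reader who wants only (\ref{KV}) may take
$\scr X=X$ throughout.

For $n\geq0$ put
\begin{equation}
G^i_n=\Omega^i_{\scr X}(\log D)\otimes L^{-n}(-\ru{n\Delta}).
\end{equation}
After replacing $b$ by a multiple, Noether normalization of $X$ gives a
quasi--finite morphism
\begin{equation}\label{g}
g:\scr X\longrightarrow\PP^d,\qquad g^*\mc O(1)\simeq L^b(b\Delta).
\end{equation}
Projectivity and ampleness will be used only through $g$.

\begin{lem}\label{push}
Let $\scr X$ be a smooth proper tame Deligne--Mumford stack of pure
relative dimension $d$ over a noetherian ring $A$, and let
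$g:\scr X\to\PP^d_A$ be quasi--finite. If $G$ is a vector bundle on
$\scr X$, then $R^jg_*G=0$ for $j>0$, and $g_*G$ is a vector bundle
whose formation commutes with base change on $A$.
\end{lem}

\begin{proof}
The stack has a proper coarse moduli space $X$ (\cite{K-M}). \'Etale
locally on $X$ it is a quotient $[U/\Gamma]$, where $U$ is affine and
finite over $X$ and $\Gamma$ is the stabilizer of a geometric point
(\cite{A-V}, 2.2.3). By tameness we may take $|\Gamma|$ invertible.
Being proper and quasi--finite, $X\to\PP^d_A$ is finite. The map
$U\to\PP^d_A$ is flat, because it is a quasi--finite map of smooth
$A$--schemes of equal relative dimension. The direct image of $G$ on $X$
is locally $G(U)^\Gamma$. Averaging shows that taking invariants is
exact and commutes with base change, and that $G(U)^\Gamma$ is a direct
summand of $G(U)$, hence flat over $\PP^d_A$.
\end{proof}

\noindent\emph{Reduction to characteristic $p$.}
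We deduce (i) from (ii). Finitely presented stacks over $k$, and
morphisms between them, descend to a finitely generated subring
$A\subset k$, as do the properties of being smooth, \'etale,
surjective, proper or quasi--finite (\cite{Rydh}, Appendix B). Apply
this to $\scr X$, $L$, the components of $D$, a finite covering by
charts, and (\ref{g}). The orders of the stabilizers are bounded. So
after localizing $A$ we may assume that the model is tame, that $d!$ is
invertible in $A$, and that $A$ is smooth over $\Z$.

The residue field $\kappa$ at a closed point of $\Sp A$ is finite of
characteristic $p>d$, and $A\to\kappa$ lifts to $W_2(\kappa)$ by
smoothness. Thus (ii) applies to the fiber over $\kappa$. By
(\ref{push}), the groups in question on any fiber are the cohomology
groups of the corresponding fiber of the vector bundle $g_*G^i_1$ on
$\PP^d_A$. By semicontinuity they vanish at the generic point of
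$\Sp A$ for $i+j<d$, and hence over $k$.

\medskip
In characteristic $p$, write $F_*M$ for an $\mc O$--module $M$ on which
a function $f$ is made to act by $f^p$. The following proposition is
proved in section 3.

\begin{prop}\label{key}
Let $\scr X$ be a smooth Deligne--Mumford stack over a perfect field $k$
of characteristic $p$, let $D$ be a normal crossings divisor, and let
$\Delta$ be a $\Q$--divisor supported on $D$. A lifting of $(\scr X,D)$
to $W_2(k)$ determines maps of complexes of $\mc O_{\scr X}$--modules
\begin{equation}\label{roof}
F_*\bigl(\Omega^\bullet_{\scr X}(\log D)(-\ru{p\Delta})\bigr)
\xrightarrow{\ \iota\ }K\xleftarrow{\ \theta\ }
\bigoplus_{i<p}\Omega^i_{\scr X}(\log D)(-\ru\Delta)[-i],
\end{equation}
where $\iota$ is a quasi--isomorphism and $\theta$ is an isomorphism on
cohomology sheaves in degrees less than $p$.
\end{prop}

\begin{proof}[Proof of {\rm(\ref{van} (ii))}]
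Let $N=\min(d,p)$, and call $n$ \emph{good} if $H^j(\scr X,G^i_n)=0$
whenever $i+j<N$. For $0\leq m<b$, (\ref{g}) and (\ref{push}) give
\[
H^j(\scr X,G^i_{m+bl})=H^j\bigl(\PP^d,(g_*G^i_m)(-l)\bigr).
\]
This vanishes for $j<d$ and $l\gg0$, by Serre duality and Serre
vanishing on $\PP^d$. So all large $n$ are good.

Suppose that $pn$ is good. Apply (\ref{key}) to $n\Delta$ and tensor
(\ref{roof}) with $L^{-n}$. The complex on the left then has terms
$F_*G^i_{pn}$, so its hypercohomology vanishes in degrees less than
$N$. The cone of $\theta$ has no cohomology sheaves in degrees less than
$p$. Hence the complex on the right, which is
$\bigoplus_{i<p}G^i_n[-i]$, also has no hypercohomology in degrees less
than $N$. This says that $n$ is good. Descending from a large power of
$p$, we find that $1$ is good.
\end{proof}

\section{Forms on the Greenberg transform}

We begin by checking that the coordinates along $D$ are determined up
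to units and order, also on a lifting.

\begin{lem}\label{branch}
Let $V$ be a chart over an Artin local ring $A$, and let $Z\subset D|_V$
be an effective Cartier divisor on $V$ which is smooth over $A$. Near
each of its points, $Z$ equals $\dv(x_j)$ for exactly one $j\leq r$.
\end{lem}

\begin{proof}
Over a field this is unique factorization in a regular local ring. In
general, take the index $j$ given by the closed fiber, and a local
equation $z$ of $Z$. The other $x_l$ are nonzerodivisors on the closed
fiber of $Z$, hence on $Z$ by flatness. As $x_1\cdots x_r$ vanishes on
$Z$, so does $x_j$. The quotient $x_j/z$ is a unit because it is one on
the closed fiber.
\end{proof}

\begin{rem}\label{log}
The lifting hypothesis in \cite{M-O} is phrased in terms of the log
structure $\mc M_X$ of a normal crossings divisor $D$ on a smooth
$k$--scheme $X$. A log smooth lifting $(\wt X,\wt{\mc M})$ over an Artin
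local ring $A$ gives a lifting of $(X,D)$ in our sense. Indeed, log
smooth liftings of an affine log smooth scheme are unique up to
isomorphism (\cite{Kato}, 3.14). So over a chart $\wt X$ is \'etale over
$\mathbb A^d_A$, with log structure generated by $x_1,\dots,x_r$. The
divisors $\dv(x_1\cdots x_r)$ glue, since the $x_j$ vanishing at a point
represent the unique basis of the stalk of $\wt{\mc M}/\mc O^*$ there.
\end{rem}

Let $B$ be an $\Fp$--algebra. Recall that multiplication in $W_2(B)$ is
given by $(u,v)(u',v')=(uu',u^pv'+u'^pv)$. In particular the kernel of
$W_2(B)\to B$ has square zero.

\begin{lem}[Serre]\label{serre}
The map $s:W_2(B)\to\Omega^1_B$, $s(u,v)=u^{p-1}\dd u+\dd v$, is
additive and takes values in closed forms. For $w=(u,v)$ and
$w'=(u',v')$ we have $s(ww')=u^ps(w')+u'^ps(w)$.
\end{lem}

\begin{proof}
Closedness is clear. Over $\Z[u,v,u',v']$ we have $ps=\dd\circ h$, where
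$h(u,v)=u^p+pv$ is a ring homomorphism on $W_2$. Forms over this ring
are torsion free, so $s$ is additive and $s(ww')=h(w)s(w')+h(w')s(w)$.
Now specialize to $B$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{key})}]
The stack $\scr X$ and its lifting have the same \'etale site, and the
charts of the lifting form a basis for it. Let $\Sp\wt R$ be such a
chart and let $\wt S=\wt R[1/x_1\cdots x_r]$. Write $R$ and $S$ for the
reductions modulo $p$, and $V=\Sp R$.

\medskip
\noindent\emph{The complex $K$.}
Let $B$ be the universal $S$--algebra equipped with a homomorphism of
$W_2(k)$--algebras
\begin{equation}\label{univ}
\wt S\longrightarrow W_2(B),\qquad f\longmapsto(f,\delta f),
\end{equation}
whose first component is the structure map. Thus $\Sp B$ is the
Greenberg transform of $\Sp\wt S$. It is functorial in $\wt S$ and does
not depend on coordinates. Since $\wt S$ is \'etale over
$W_2(k)[x_1,\dots,x_d]$, giving such a homomorphism amounts to choosing
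the $\delta x_j$ freely. Hence
\[
B=S[y_1,\dots,y_d],\qquad y_j=\delta x_j/x_j^p.
\]
For the same reason there is a homomorphism $\wt R\to W_2(R)$,
$f\mapsto(f,\delta_0f)$, with all $\delta_0x_j=0$. It differs from
(\ref{univ}) by a derivation into the ideal of pairs $(0,v)$, on which
$f$ acts by $f^p$. Therefore
\begin{equation}\label{affine}
\delta f=\delta_0f+\sum_j\Bigl(x_j\frac{\partial f}{\partial x_j}\Bigr)^py_j
\ \in\ R+\sum_jRy_j\qquad(f\in\wt R).
\end{equation}

Give each $y_j$ and $\dd y_j$ weight $1$, and let
$P\subset\Omega^\bullet_{\Fp[y_1,\dots,y_d]}$ be the subcomplex spanned
by the monomials of weight less than $p$. Let $C\subset\Omega^\bullet_S$
be the subcomplex of sections of
$\Omega^\bullet_{\scr X}(\log D)(-\ru{p\Delta})$ over $V$. Put
\[
K(V)=C\otimes_{\Fp}P\ \subset\ \Omega^\bullet_B .
\]

This subcomplex does not depend on the coordinates. The question is
local, so by (\ref{branch}) we may assume that each coordinate $x'_j$ of
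a second system is $u$ or $ux_l$ for a unit $u\in\wt R$. As
$\delta(ff')=f^p\delta f'+f'^p\delta f$, the element $y'_j$ is
$\delta u/u^p$ or $\delta u/u^p+y_l$. By (\ref{affine}), both $y'_j$ and
$\dd y'_j$ are then $\Omega^\bullet_R$--linear combinations of monomials
of weight at most $1$. Since $C$ is an $\Omega^\bullet_R$--module, this
gives one inclusion, and the other follows by symmetry.

The $K(V)$ therefore form a complex of sheaves $K$. We let functions act
on it through their $p$--th powers, and we take for $\iota$ the
inclusion $C=C\otimes1\subset K(V)$.

\medskip
\noindent\emph{The map $\theta$.}
By (\ref{serre}), the composite of (\ref{univ}) with $s$ is a derivation
$\wt S\to F_*\Omega^1_B$. It kills $W_2(k)$ because $k$ is perfect. It
thus induces a linear map $\Omega^1_S\to F_*\Omega^1_B$, which sends
$\dd x_j$ to $x_j^{p-1}\dd x_j+x_j^p\dd y_j$. Wedge products extend it
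to a map $\theta:\Omega^i_S\to F_*\Omega^i_B$ that is independent of the
coordinates. With $\omega_J=\bigwedge_{j\in J}\dd x_j/x_j$, we have
\begin{equation}\label{theta}
\theta(f\omega_J)=f^p\bigwedge_{j\in J}
\Bigl(\frac{\dd x_j}{x_j}+\dd y_j\Bigr).
\end{equation}
This form is closed, and its terms have weight at most $|J|$. As
$p\ru\Delta\geq\ru{p\Delta}$, it lies in $K(V)$ when $|J|<p$ and $f$ is
a section of $\mc O(-\ru\Delta)$. This defines $\theta$ in (\ref{roof}).

\medskip
\noindent\emph{The local computation.}
Contraction $\epsilon$ with $\sum_jy_j\,\partial/\partial y_j$ preserves
weights, and $\dd\epsilon+\epsilon\dd$ is multiplication by the weight.
So the parts of $P$ of weights $1,\dots,p-1$ are contractible, and
$\iota$ is a quasi--isomorphism. Its left inverse $\rho:K(V)\to C$,
which sets all $y_j$ and $\dd y_j$ to zero, is then a quasi--isomorphism
as well. It remains to study $\rho\theta$, which by (\ref{theta}) is
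$f\omega_J\mapsto f^p\omega_J$.

Shrink $V$ so that $\Delta|_V=\sum_ja_j\dv(x_j)$, and put
$c_j=\ru{pa_j}$. Let $\Lambda$ be the exterior algebra over $\Fp$ on the
$\dd x_j/x_j$. Since $R$ is \'etale over $k[x_1,\dots,x_d]$, the
monomials $x^m$ with $0\leq m_j<p$ form a basis of $R$ over its subring
$R^p$ of $p$--th powers. Hence
\[
C=x^cR\otimes\Lambda
=\bigoplus_{c_j\leq m_j<c_j+p}R^px^m\otimes\Lambda .
\]
On the summand indexed by $m$, the differential is the wedge product
with $\sum_jm_j\,\dd x_j/x_j$. That summand is therefore acyclic unless
$p$ divides every $m_j$. This happens for exactly one $m$, namely
$m_j=p\ru{a_j}$. The corresponding summand has zero differential, and in
each degree $i<p$ the map $\rho\theta$ carries
$x^{\ru a}R\otimes\Lambda^i$ bijectively onto it.
\end{proof}

\section{Construction of the root stack}

\begin{thm}\label{stack}
Let $D$ be a normal crossings divisor, with components $D_i$, on a
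smooth scheme $X$ over a field $k$. For each $i$ let $b_i$ be a positive
integer invertible in $k$. There is a canonical smooth tame
Deligne--Mumford stack $\pi:\scr X\to X$, with a normal crossings
divisor $\sum_i\scr D_i$, which has the following properties.

\noindent{\rm (i).} The morphism $\pi$ is flat and finite (that is,
proper and quasi--finite). It is a coarse moduli space, and it is an
isomorphism away from $D$.

\noindent{\rm (ii).} We have $\pi^*D_i=b_i\scr D_i$ as effective Cartier
divisors.

\noindent{\rm (iii).} If $a_i$ are integers with $b_i\nmid a_i$, then
for every $q$ pullback of forms is a quasi--isomorphism
\[
\Omega^q_X(\log D)\bigl(-\textstyle\sum_i\ru{a_i/b_i}D_i\bigr)
\longrightarrow
R\pi_*\bigl(\Omega^q_{\scr X}(-\textstyle\sum_ia_i\scr D_i)\bigr).
\]

\noindent{\rm (iv).} A log smooth lifting of $(X,\mc M_X)$ to an Artin
local ring $A$ with residue field $k$ canonically determines a smooth
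lifting of $\scr X$ to $A$.

\noindent{\rm (v).} Let $f:Y\to X$ be finite and flat, with $Y$ smooth,
and suppose that $f^*(\sum_iD_i/b_i)$ is integral. Then $f$ lifts to
$\scr X$, uniquely up to unique isomorphism.
\end{thm}

\begin{proof}
Let $Z$ be an effective Cartier divisor on a scheme $V$. An $n$--th
\emph{root} of $Z$ on a $V$--scheme $T$ consists of an invertible sheaf
$N$, a section $\sigma$ of $N$, and an isomorphism
$N^n\simeq\mc O_V(Z)|_T$ taking $\sigma^n$ to the canonical section.
Roots satisfy \'etale descent. If $T$ does not meet $Z$, then $\sigma$
trivializes $N$, so there is just one root up to unique isomorphism.

A \emph{branch of type $i$} is a pair $(V,Z)$, where $V$ is \'etale over
$X$ and $Z\subset D|_V$ is a smooth, possibly empty, divisor lying over
$D_i$. A morphism $(V',Z')\to(V,Z)$ of branches of the same type is an
$X$--morphism under which $Z$ pulls back to $Z'$. For an $X$--scheme
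$T$, an object of $\scr X(T)$ assigns to each branch $(V,Z)$ of type $i$
a $b_i$--th root of $Z$ on $T\times_XV$. It also assigns a pullback
isomorphism to each morphism of branches, compatibly with composition.
This defines a stack over $X$.

\begin{lem}\label{local}
Let $V_0=\Sp R$ be a chart in which each $Z_j=\dv(x_j)$, $j\leq r$, is a
branch of some type $i(j)$. Put $n_j=b_{i(j)}$ and
$\mu=\prod_j\mu_{n_j}$. Then
\[
\scr X\times_XV_0\simeq[U/\mu],\qquad
U=\Sp R[t_1,\dots,t_r]/(t_j^{n_j}-x_j),
\]
where $\mu_{n_j}$ scales $t_j$.
\end{lem}

\begin{proof}
Let $T$ be a $V_0$--scheme. An object of $\scr X(T)$ gives, by
restriction along the graph $T\to T\times_XV_0$, an $n_j$--th root of
each $Z_j$ on $T$. We construct a quasi--inverse to this functor.

Let $(V,Z)$ be a branch of type $i$, and put $W=V\times_XV_0$. For each
$j$ with $i(j)=i$, let $W_j\subset W$ be the largest open set on which
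$Z$ and $Z_j$ coincide. By (\ref{branch}), these sets and $W-Z$ cover
$W$, and $Z$ is empty on the intersection of any two of them. Given
roots of the $Z_j$ on $T$, their pullbacks therefore glue uniquely to a
root of $Z$ on $T\times_{V_0}W=T\times_XV$. This is compatible with
morphisms of branches, and restriction along the graph returns the
given roots. Conversely, the pullback isomorphisms along
$V\leftarrow W_j\to V_0$ identify any object of $\scr X(T)$ with the one
built from its restrictions.

Finally, use $x_j$ to trivialize $\mc O(Z_j)$. For a root $(N,\sigma)$
of $Z_j$, the generators $e$ of $N$ with $e^{n_j}=1$ form a
$\mu_{n_j}$--torsor. On it $t_j=\sigma/e$ is an equivariant function
with $t_j^{n_j}=x_j$. The torsor and the function determine the root,
and every such pair arises by descent. These pairs, for $j\leq r$, are
the objects of $[U/\mu]$.
\end{proof}

The scheme $U$ has \'etale coordinates
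$t_1,\dots,t_r,x_{r+1},\dots,x_d$. It is finite and flat over
$V_0=U/\mu$, and is a $\mu$--torsor away from $D$. The group $\mu$ is
\'etale of order invertible in $k$. Hence $\scr X$ is a smooth tame
Deligne--Mumford stack and (i) holds. Let $\scr D_i$ be the reduced
preimage of $D_i$. Its equation on $U$ is $\prod_{i(j)=i}t_j$, which
gives normal crossings and (ii).

For (iii), higher direct images vanish because taking $\mu$--invariants
is exact. Since $\dd t_j=(t_j/n_j)\,\dd x_j/x_j$, the sheaf
$\Omega^q_{\scr X}(-\sum a_i\scr D_i)$ restricts on $U$ to
$\bigoplus_{|J|=q}t^{e(J)}\mc O_U\,\omega_J$. Here
$e(J)_j=a_{i(j)}+1$ if $j\in J$, and $e(J)_j=a_{i(j)}$ otherwise. The
forms $\omega_J$ are invariant, and the invariants of $t^e\mc O_U$ are
$\prod_jx_j^{\ru{e_j/n_j}}R$. Now (iii) follows, because
$\ru{(a_i+1)/b_i}=\ru{a_i/b_i}$ when $b_i\nmid a_i$.

For (iv), take the lifting $(\wt X,\wt D)$ given by (\ref{log}), and
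repeat the definition of $\scr X$ with branches that are smooth over
$A$. The proof of (\ref{local}) is unchanged, so the resulting stack is
smooth over $A$. By (\ref{branch}), each branch of $D$ lifts uniquely to
a branch of $\wt D$, so the reduction of this stack is $\scr X$.

For (v), work first over a chart. By flatness the divisors $f^*Z_j$ have
no common components. The hypothesis therefore gives $f^*Z_j=n_jZ'_j$
for a unique effective Cartier divisor $Z'_j$. The section $\sigma$ of
any root of $Z_j$ on $Y$ is a nonzerodivisor with divisor $Z'_j$. So a
root exists and is unique up to unique isomorphism. The same holds
after \'etale localization on $Y$, and (v) follows from (\ref{local}) by
descent.
\end{proof}

\section{Kawamata--Viehweg vanishing}

For a $\Q$--divisor $E$, write $\lfloor E\rfloor$ for its round--down
and $\langle E\rangle=E-\lfloor E\rfloor$ for its fractional part.

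\begin{thm}\label{KV}
Let $X$ be a smooth projective variety of pure dimension $d$ over a
field $k$. Let $E$ be an ample $\Q$--divisor such that the support $D$
of $\langle E\rangle$ has normal crossings. Then
\begin{equation}\label{final}
H^j\bigl(X,\Omega^i_X(\log D)\otimes\mc O_X(-\ru E)\bigr)=0
\end{equation}
in each of the following cases.

\noindent{\rm (i).} The characteristic of $k$ is $0$, and $i+j<d$.

\noindent{\rm (ii).} The field $k$ is perfect of characteristic $p$, the
log scheme $(X,\mc M_X)$ has a log smooth lifting to $W_2(k)$, and
$i+j<\min(d,p)$.
\end{thm}

\begin{proof}
Apply (\ref{van}) with $\scr X=X$, $L=\mc O_X(\lfloor E\rfloor)$ and
$\Delta=\langle E\rangle$. If $b>0$ and $bE$ is integral, then
$L^b(b\Delta)=\mc O_X(bE)$ is ample. Moreover
$L^{-1}(-\ru\Delta)=\mc O_X(-\ru E)$. In case (ii), the required lifting
of $(X,D)$ is provided by (\ref{log}).
\end{proof}

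\begin{rem}
Write the coefficient of $D_l$ in $\langle E\rangle$ as $a_l/b_l$, and
suppose that the $b_l$ are invertible in $k$. Then (\ref{stack} (iii))
identifies the group in (\ref{final}) with
$H^j(\scr X,\Omega^i_{\scr X}\otimes M^{-1})$, where
$M=\mc O_{\scr X}(\pi^*\lfloor E\rfloor+\sum_la_l\scr D_l)$. This is
Matsuki and Olsson's interpretation of (\ref{KV}) as Kodaira vanishing
on a stack. When $p$ divides a denominator, they first perturb $E$. The
proof above needs no perturbation, since the denominators play no role
in (\ref{key}).
\end{rem}

\end{document}
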